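# The Additive Quantum Reduced Action In Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a separable potential, the reduced actions which are sums of one-variable functions have so far been studied with a factorized amplitude. We remove this assumption, in any dimension, and show that each variable falls into one of three cases. If it factorizes, its reduced action is the phase of a one-dimensional Schrödinger solution at a complex energy. If its Schmidt rank is two, its momentum and potential belong to one explicit family. If its rank is larger, its momentum and force are elliptic functions, possibly degenerate. All three cases occur. An additive reduced action therefore contains at most six non-additive constants per variable, whatever the potential. We also show that the fourteen-parameter solution proposed in three dimensions is not complete.

PACS: 03.65.Ca; 03.65.Ta; 02.30.Jr

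Key words: reduced action, quantum stationary Hamilton-Jacobi equation, separated variables, Schmidt rank, elliptic potentials.

## 1. Introduction

In Bohm's trajectory picture [1], and in the later formulations of Floyd [2] and of Faraggi and Matone [3,4], a stationary state is described by an amplitude $R$ and a reduced action $S_0$ satisfying

$$\frac{1}{2m}(\vec\nabla S_0)^2-\frac{\hbar^2}{2m}\frac{\Delta R}{R}+V=E, \tag{1}$$

$$\vec\nabla\cdot(R^2\vec\nabla S_0)=0. \tag{2}$$

This pair, the quantum Hamilton-Jacobi equation (QHJE), states that $Re^{iS_0/\hbar}$ solves the Schrödinger equation (SE). In one dimension, eliminating $R$ leaves a third order equation for $S_0$ whose solution is well known. In $n\ge2$ dimensions and for a separable potential, classical mechanics suggests an *additive* reduced action:

$$V=\sum_{q=1}^nV_q(x_q),\qquad S_0=\sum_{q=1}^nS_q(x_q). \tag{3}$$

Djama [5] took each $S_q$ to solve the usual one-dimensional QHJE. Bouda and Mohamed Meziane [6] proposed instead, for $n=3$, the fourteen-parameter expression

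$$S_0=\hbar\arctan\left(\frac{\sum_{i=1}^8\nu_i\phi_i}{\sum_{i=1}^8\mu_i\phi_i}\right)+\hbar l, \tag{4}$$

where the $\phi_i$ are the products of real one-dimensional solutions of the SE at fixed real energies. Bouda [7] showed that the first proposal is a six-parameter subfamily of the second. Assuming $R=\prod_qR_q(x_q)$, he also found that (2) introduces constants $c_q$, of zero sum, which modify the one-dimensional equations. These equations were left unsolved, and (4) was stated to be complete. The reply [8] derives a factorized amplitude, but only for wave functions built from the $\phi_i$.

Factorization is a real restriction. It requires all mixed derivatives of the logarithm of the wave function to vanish [9], while (3) constrains only their imaginary parts. For instance, with $\hbar=2m=1$, $E=0$ and $k+b^2>0$, a solution is

$$V=k(x^2+y^2),\qquad S_0=\tfrac b2(x^2-y^2),\qquad R=\cosh\left(\sqrt{k+b^2}\,xy\right). \tag{5}$$

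Our purpose is to find what (3) implies when no form is assumed for $R$. The closest earlier result concerns another problem. For two variables and opposite operators, the system (8) below is the condition for a convolution kernel to commute with a Sturm-Liouville operator. Such pairs were classified by Morrison [10] and by Grabovsky and Hovsepyan [11], under boundary conditions and for kernels with at most a simple pole on the diagonal. Here the number of variables is arbitrary, the operators are unrelated, and there is no condition on a boundary or on the diagonal.

In section 2, we state the result and solve the factorized case. Section 3 contains the tools common to the other cases, which are treated in sections 4 and 5. In section 6, we construct examples and discuss the integration constants. We conclude in section 7.

## 2. The reduced action and the amplitude

Let us set $\hbar=2m=1$ and absorb $E$ into $V_1$. We consider a smooth solution of (1), (2) and (3) on an open box where $R>0$ and no momentum $p_q=dS_q/dx_q$ vanishes. Define

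$$dt_q=\frac{dx_q}{p_q},\qquad a_q=\frac1{p_q^2},\qquad w_q=V_q+\frac1{a_q}-\frac{\ddot a_q}{4}+\frac{\dot a_q^2}{16a_q}. \tag{6}$$

A dot, or $\partial_q$, denotes the derivative with respect to $t_q$. We omit the index when only one variable is involved. The equation $w_q=E_q$ is the usual one-dimensional QHJE. Writing

$$R=F\prod_q a_q^{1/4} \tag{7}$$

and using

$$\frac{d^2}{dx^2}\left(a^{1/4}F\right)=a^{1/4}\left(\partial a\partial+\frac{\ddot a}4-\frac{\dot a^2}{16a}\right)F,$$

Eqs. (2) and (1) become

$$\sum_q\partial_qF=0,\qquad \sum_qA_qF=0,\qquad A_q=\partial_qa_q\partial_q-w_q. \tag{8}$$

Let $W_q$ be the complex span of the functions of $t_q$ obtained from $F$ by fixing the other variables. Its dimension $d_q$ is the Schmidt rank of $Re^{iS_0}$ between $x_q$ and the other variables.

**Main result.** *For every $n\geq2$ and every $q$, the following statements hold.*

**(A)** *If $d_q=1$, then $S_q$ is the phase of a solution of the one-dimensional SE with potential $V_q$ and a complex energy.*

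**(B)** *If $d_q=2$, there are real constants $\kappa$ and $\omega^2$ such that*

$$\partial(\partial^2-\omega^2)(\partial+2\kappa)\,a_q=0, \tag{9}$$

$$w_q=\tfrac12\ddot a_q+2\kappa\dot a_q+\left(\kappa^2+\tfrac14\omega^2\right)a_q+{\rm const}. \tag{10}$$

**(C)** *If $3\le d_q\le\infty$, there is a real constant $\omega^2$ such that $a_q$ and $\dot w_q$ both solve*

$$\partial(\partial^2-\omega^2)(\partial^2-4\omega^2)\,u=0. \tag{11}$$

*In particular, $p_q$ and $dV_q/dx_q$ are then elliptic functions of $x_q$, possibly degenerate.*

Here "degenerate" means rational in $x_q$ or in one exponential $e^{kx_q}$. To obtain the last assertion from (11), set $z=e^{\omega t}$, or $z=t$ if $\omega=0$. Since $(dt/dx)^2=a$, the function $(dz/dx)^2$ is a polynomial of degree at most four in $z$. By (6), $p$ and $dV/dx$ are rational in $z$ and $dz/dx$.

Let us prove (A). If $F=u(t_q)G$, with $G$ independent of $t_q$, separation of variables in (8) gives $u=e^{\mu t_q}$ and $A_qu=-E_qu$ with real constants $\mu$ and $E_q$. Thus

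$$w_q=E_q+\mu\dot a_q+\mu^2a_q. \tag{12}$$

The function $R_q=a_q^{1/4}u$ satisfies $d(R_q^2p_q)/dx_q=c_qR_q^2$ with $c_q=2\mu$. These two relations are equivalent to the real and imaginary parts of

$$-\frac{d^2\psi_q}{dx_q^2}+V_q\psi_q=(E_q-ic_q)\psi_q,\qquad \psi_q=R_qe^{iS_q}. \tag{13}$$

Conversely, any product of nonvanishing solutions of (13) whose complex energies add up to the total energy solves the QHJE. This elementary observation solves Eqs. (49)–(51) of [7]. In ordinary units, their solutions are the phases of the Schrödinger solutions at energies $E_q-i\hbar c_q/2m$.

## 3. The operators annihilating the amplitude

Let us first show that a variable which factorizes on a small box factorizes everywhere. We use unique continuation [12]: a solution of a second order elliptic equation with smooth real coefficients, on a connected domain, is zero if it vanishes on an open set.

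On the small box, $F=e^{\mu t_q}G$. Continue $e^{\mu t_q}$ to the whole interval as a solution $u$ of $A_qu=-E_qu$. By unique continuation, $F=uG$ on the tube obtained by letting $t_q$ range over this interval. The first equation (8) then gives $u=e^{\mu t_q}$ throughout, so that $A_q+E_q=(\partial_q+\mu)a_q(\partial_q-\mu)$. Consequently $H=(\partial_q-\mu)F$ solves

$$\Big[(\partial_q^2-\mu^2)a_q-E_q+\sum_{r\ne q}A_r\Big]H=0.$$

Since $H$ vanishes on the small box, it vanishes everywhere.

We now divide out all the factors of rank one, and call $n$ the number of remaining variables. This adds a constant to one $w_q$ and changes the first equation (8) into $\sum_q\partial_qF=\rho F$, with $\rho$ constant.

Let us show that *all the remaining $a_q$ and $w_q$ are exponential polynomials*, that is, finite combinations of terms $t^je^{\lambda t}$. We call $\lambda$ an exponent. The function $f=\ln F$ satisfies

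$$\sum_r\left[a_r(f_{rr}+f_r^2)+\dot a_rf_r-w_r\right]=0, \tag{14}$$

where the subscripts on $f$ denote derivatives. These derivatives are constant along the lines of direction $(1,\dots,1)$.

By the preceding argument, a dense open set of such lines has the property that, for every $q$, some $f_{qr}$ with $r\ne q$ is nonzero. Apply $\partial_q^2\partial_r$ to (14). All the $w$'s disappear, and $f_{qr}\,\partial_q^3a_q$ is expressed through the $a$'s and their first two derivatives. Along one of these lines, the $a_q$ therefore solve a closed linear system with constant coefficients. Applying $\partial_q$ to (14) then expresses $\dot w_q$ linearly through them. Every value of $t_q$ is met by such a line, which proves the assertion. By ellipticity, $F$ is analytic.

Let $\mathfrak g$ be the set of families $X=(X_1,\dots,X_n)$ such that $\sum_qX_qF=0$, where $X_q$ is a differential operator in $t_q$ with complex exponential polynomial coefficients. It is a Lie algebra containing $A=(A_q)$ and $(\partial_q-\rho/n)$. It is therefore stable under the operation $\delta$ which differentiates all coefficients.

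Splitting the coefficients according to their exponents gives $A=\sum_\lambda A^\lambda$. Each $A^\lambda$ lies in $\mathfrak g$, since it results from applying a polynomial in $\delta$ to $A$. If $d_q$ is finite, the relation $X_qF=-\sum_{r\ne q}X_rF$ shows that $X_q$ preserves $W_q$.

Call two nonzero exponents *compatible* if $2\lambda\in\nu\mathbb Z$ and $2\nu\in\lambda\mathbb Z$. This means $\nu/\lambda\in\{\pm\frac12,\pm1,\pm2\}$. Pairwise compatible exponents lie in $\{\pm\omega,\pm2\omega\}$, where $\omega$ is one of smallest modulus. For real functions, $\bar\omega=\pm\omega$. To prove (C), it thus suffices to establish one of two alternatives:

- $a_q$ and $\dot w_q$ are combinations of $1$ and of pure exponentials with pairwise compatible exponents;
- $a_q$ and $\dot w_q$ are polynomials of degree at most four.

## 4. The finite rank case

Suppose that $d=d_q$ is finite. Since $W_q$ is stable under $\partial$, it is the kernel of $P(\partial)$ for a real monic polynomial $P$ of degree $d$.

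For $d=2$, write $P(\xi)=(\xi-\kappa)^2-\omega^2/4$. The elements of $W_q$ are $e^{\kappa t}v$ with $\ddot v=\omega^2v/4$. We have $A_q(e^{\kappa t}v)=e^{\kappa t}h$, where

$$h=b\dot v+gv,\qquad b=\dot a+2\kappa a,\qquad g=\left(\kappa^2+\tfrac14\omega^2\right)a+\kappa\dot a-w.$$

A direct calculation gives

$$\ddot h-\tfrac14\omega^2h=(\ddot b+2\dot g)\dot v+\left(\tfrac12\omega^2\dot b+\ddot g\right)v.$$

Hence $A_q$ preserves $W_q$ if and only if $2\dot g=-\ddot b$ and $\partial^3b=\omega^2\dot b$. These are (10) and (9), and (B) is proved.

Now let $d\geq3$. We use the decomposition into chains of exponents introduced by Post and Turbiner [13] for spaces of monomials.

Let $\lambda\ne0$ be an exponent of $A_q$, and let $j$ be the highest power of $t$ accompanying it. A nonconstant function cannot preserve $W_q$. Therefore $(\delta-\lambda)^jA_q^\lambda$ is proportional to

$$B=e^{\lambda t}Q(\partial),\qquad Q(\xi)=\xi(\xi+\lambda)-\beta. \tag{15}$$

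Since $B$ preserves $W_q$, there is a quadratic polynomial $\tilde Q$ with

$$P(\xi+\lambda)Q(\xi)=P(\xi)\tilde Q(\xi). \tag{16}$$

Divide the roots of $P$, counted with multiplicity, into as few chains $\{\mu,\mu-\lambda,\dots,\mu-(k-1)\lambda\}$ as possible. The chain with head $\mu$ contributes $(\xi-\mu+k\lambda)/(\xi-\mu)$ to $P(\xi+\lambda)/P(\xi)$. No cancellation occurs, since it would allow two chains to be joined. There are thus at most two chains. If there are two, then $Q$ and $\tilde Q$ are coprime, and the heads are the roots of $Q$, with sum $-\lambda$.

Let us show that $j=0$. Otherwise $W_q$ is also preserved by an operator

$$C=e^{\lambda t}\left[tQ(\partial)+\partial-\gamma\right].$$

With one chain, the roots $\mu$ of $P$ are simple. The condition $Ce^{\mu t}\in W_q$ then forces $Q(\mu)=0$ for $d\geq3$ values, which is impossible. With two chains, the relation $P(\partial)CW_q=0$ and (16) show that $P(\xi)$ divides $P'(\xi+\lambda)Q(\xi)+P(\xi+\lambda)(\xi-\gamma)$. Subtracting this expression from the derivative of (16) and dividing by $P\tilde Q$, we obtain

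$$\frac{P'}{P}=\frac{\xi+\lambda+\gamma}{Q}+\frac{T}{\tilde Q}$$

for some polynomial $T$. The residues at the roots of $Q$ add up to $1$ on the right. On the left they add up to at least $2$, because $Q$ divides $P$. Hence $j=0$.

Next, let $\nu\neq0$ be another exponent, and let us show that $2\lambda\in\nu\mathbb Z$. The roots occupy at most two classes modulo $\nu$, so this is clear if some $\lambda$-chain has three elements. Otherwise there are two $\lambda$-chains, with heads $\mu_1,\mu_2$, and we may suppose that $\mu_1-\lambda$ is a root. Assume $\lambda\notin\nu\mathbb Z$, since otherwise there is nothing to prove. Then $\mu_1$ and $\mu_1-\lambda$ lie in different $\nu$-chains, so $2\mu_1\equiv\lambda$ modulo $\nu$. As $\mu_2\equiv\mu_1$ or $\mu_1-\lambda$, the sum $\mu_1+\mu_2=-\lambda$ is congruent to $\lambda$ or to $0$. In either case $2\lambda\equiv0$. By symmetry, $\lambda$ and $\nu$ are compatible.

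If $A_q^0$ has constant coefficients, the first alternative of section 3 follows. If not, applying a power of $\delta$ gives an operator $t(\alpha\partial^2-\beta)+Q_0(\partial)$ preserving $W_q$, with $(\alpha,\beta)\ne(0,0)$. Acting on the element of highest degree associated with a root $\mu$, it gives $\alpha\mu^2=\beta$. There are thus at most two distinct roots, and they are opposite. If $A_q$ had an exponent $\lambda\ne0$, these roots would be $\pm\lambda/2$. There would be two chains with heads of sum $\lambda$ or $0$, instead of $-\lambda$. So $a$ and $w$ are polynomials.

In this last situation, some root $\mu$ has multiplicity $k\ge2$. The operator

$$e^{-\mu t}A_qe^{\mu t}=a\partial^2+b\partial+g,\qquad b=\dot a+2\mu a,\qquad g=\mu^2a+\mu\dot a-w,$$

preserves the polynomials of degree less than $k$. If $k=2$, acting on $1$ and $t$ gives $\deg g\le1$ and $\deg b\le2$, hence $\deg a\le3$. If $k\ge3$, the leading part of the operator sends $t^i$ to $I(i)t^{i+s}$, where $I$ is a nonzero polynomial of degree at most two. As $I$ cannot vanish at $k-1$, $k-2$ and $k-3$, we have $s\le2$. In both cases $\deg a\le4$ and $\deg w\le4$. This proves (C) for finite rank.

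## 5. The infinite rank case

Let $\mathcal I$ be the set of indices $q$ with $d_q=\infty$. We will establish three properties and then combine them.

**Property 1.** *If $Z\in\mathfrak g$ and all the $Z_q$ with $q\in\mathcal I$ are functions, then these functions are constant.*

Indeed, regard $F$ as a function of the variables in $\mathcal I$, with values in the finite-dimensional space $\bigotimes_{r\notin\mathcal I}W_r$. At every point, $-\sum_{q\in\mathcal I}Z_q(t_q)$ is an eigenvalue of the fixed matrix $\sum_{r\notin\mathcal I}Z_r$. By continuity this sum is constant, and so is each term.

Now fix $q\in\mathcal I$, write $t=t_q$, and let $y$ denote the other variables. Let $G_l$ be the space of coefficients of $\partial^l$ in those components $X_q$, $X\in\mathfrak g$, which have order at most $l$. It is stable under differentiation, and

$$g\in G_k,\quad h\in G_l\quad\Longrightarrow\quad kg\dot h-l\dot gh\in G_{k+l-1}. \tag{17}$$

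Let $D(N)$ be the dimension of the space of the $X_q$ for which every component of $X$ has order at most $N$. Counting such operators by their orders is an idea familiar from the bispectral problem [14].

**Property 2.** *Suppose that an element of $\mathfrak g$, with components of order at most two, has $q$-th component (15) with $\lambda\ne0$. Then $a_q$ and $w_q$ are linear combinations of the functions $e^{k\lambda t/2}$, $k\in\mathbb Z$.*

*First case: $\dim G_l\le2$ for all $l\geq1$.* We have $e^{\lambda t}\in G_2$. If $\dim G_2=2$, let $\nu$ be its second exponent, possibly equal to $\lambda$, and set $\sigma=\lambda+\nu$. We claim that $\nu=2\lambda$ or $\nu=\lambda/2$.

Suppose not. By (17), $G_3$ contains the Wronskian $e^{\sigma t}$, and $G_4$ contains $e^{\sigma t}(3\partial-2\sigma)G_2=e^{\sigma t}G_2$. Then $G_5$ contains

$$e^{\sigma t}(\sigma gh+g\dot h-2\dot gh),\qquad g,h\in G_2.$$

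- If $\nu\neq0,\lambda$, this gives three distinct exponentials, with nonzero coefficients $\nu$, $\lambda$ and $2\nu-\lambda$.
- If $\nu=\lambda$, the choice $g=h=te^{\lambda t}$ gives $(\lambda t^2-t)e^{4\lambda t}$, whose derivatives span three dimensions.
- If $\nu=0$, combining $G_3$ with $G_4$ puts $e^{2\lambda t}$ and $e^{3\lambda t}$ in $G_6$. Four commutators with $1\in G_2$ put $e^{\lambda t}$ there too.

Each possibility is a contradiction, which proves the claim. If $\dim G_2=1$, we simply set $\nu=2\lambda$.

Now let $\phi\in G_0$ and $h=e^{\lambda t}\dot\phi$. Three uses of (17) give

$$h\in G_1,\qquad e^{-\lambda t}h^2\in G_0,\qquad h(2\dot h-\lambda h)\in G_1.$$

If $h$ is not constant, $G_1$ is spanned by $1$ and $h$, so $h=k_0+k_1t$ or $h=k_0+k_1e^{\tau t}$. The last inclusion excludes the first form and forces $\tau=\lambda/2$. Thus $G_0$ lies in the span of $1$, $e^{-\lambda t/2}$ and $e^{-\lambda t}$. Since $a\in G_2$ and $(\partial-\lambda)(\partial-\nu)w\in G_0$, the property follows in this case.

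*Second case: $\dim G_l\geq3$ for some $l\geq1$.* The space $G_l$ then contains the solutions of a constant coefficient equation of order at least three. It therefore contains a function with a zero of order exactly two at a point $t_0$ of our interval.

Take $X\in\mathfrak g$ with this leading coefficient and apply ${\rm ad}\,X$ to $A$, $j$ times. The $q$-th component has order $2+j(l-1)$. By (17) and $a(t_0)\neq0$, its leading coefficient vanishes to order exactly $j$ at $t_0$, provided that $(2-l)i-4\ne0$ for $0\le i<j$. For $l=1$, the choice $j=2$ gives $\dim G_2\ge3$. We may thus suppose $l\geq2$, and the proviso always holds. Applying powers of $\delta$ yields $j+1$ independent leading coefficients, while all components have order $O(j)$. Hence $D(N)$ grows at least like $N^2$.

Choose $N$ with $D(N)>(n-1)(N+1)$, and elements $X^i$, with components of order at most $N$, whose $q$-th components form a basis of the corresponding space. The other components have only $(n-1)(N+1)$ coefficients in all. We can cancel them at each $y$ by a nontrivial combination with holomorphic coefficients $k_i(y)$. This gives a nontrivial ordinary differential equation in $t$,

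$$\sum_ik_i(y)\,X^i_qF=0. \tag{18}$$

Its leading coefficient is an exponential polynomial whose exponents do not depend on $y$. Choose a complex ray on which ${\rm Re}\,\lambda t\to+\infty$ and on which one term of this exponential polynomial dominates. Choose also $y_0$ at which that term is nonzero. Join the initial interval to a distant point of the ray by a path avoiding the zeros of the leading coefficient at $y_0$. Then (18) continues $F$ along the path and the ray, for all $y$ in a fixed polydisc $U$ around $y_0$. All the equations of $\mathfrak g$ remain valid.

In particular, our hypothesis reads

$$Q(\partial)F=e^{-\lambda t}YF, \tag{19}$$

where $Y$ is an operator in $y$ of order at most two. With $\varepsilon=e^{-\lambda t/2}$, the vector $\Phi=(F,\partial F,\varepsilon F,\varepsilon\nabla_yF)$ satisfies $\partial\Phi=K\Phi+\varepsilon L\Phi$. Here $K$ is a constant matrix and $L$ is a first order operator in $y$.

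Iterate the corresponding integral equation between two points $t,t'$ of the ray, using Cauchy's estimates as in Ovsyannikov's method [15]. On a smaller polydisc $U'$, the $k$-th term is bounded by

$$e^{\|K\||t-t'|}\,\frac{(Ck)^k}{k!}\left(\int_{t'}^t|\varepsilon||dt|\right)^k\|\Phi(t')\|_U,$$

where $C$ depends only on $L$, $U$ and $U'$. The remainder obeys a similar bound. The integral is small far along the ray, so there, for either order of $t$ and $t'$,

$$\|\Phi(t)\|_{U'}\le2e^{\|K\||t-t'|}\|\Phi(t')\|_U. \tag{20}$$

Thus $F$ is exponentially bounded. Moreover, a solution of (19) which decays with its derivatives faster than every exponential is zero.

Starting from the exponential bound, solve (19) repeatedly by variation of constants. Each step improves the exponential order of the remainder by a fixed amount. We obtain an asymptotic expansion

$$F\sim\sum_{\mu\in M}e^{\mu t}F_\mu(t,y),\qquad M\subset\{\mu_1,\mu_2\}-\lambda\mathbb N, \tag{21}$$

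where $\mu_1,\mu_2$ are the roots of $Q$ and each $F_\mu$ is a nonzero polynomial in $t$. It holds locally uniformly in $y$. It can be differentiated termwise in $y$ by Cauchy's estimates, and then in $t$ because $\sum_r\partial_rF=\rho F$.

The recursion $Q(\partial+\mu)F_\mu=YF_{\mu+\lambda}$ raises the degree in $t$ only at the roots of $Q$, so $\deg F_\mu\le1$. The set $M$ is infinite. Otherwise $F$ would equal the finite sum (21), by (20), and $d_q$ would be finite.

Let $\nu$ be any exponent of $A_q$. Applying a power of $\delta-\nu$ to $A^\nu$ gives an element whose $q$-th component is $e^{\nu t}Q_1(\partial)$, with $Q_1\neq0$. Its other components act only on $y$. Therefore $\mu\in M$ implies $\mu+\nu\in M$, unless $Q_1(\mu)=0$. So $M$ contains some triple $\mu,\mu+\nu,\mu+2\nu$. As $M$ occupies at most two classes modulo $\lambda$, we get $2\nu\in\lambda\mathbb Z$.

If a positive power of $t$ accompanied $\nu$, we would also have a component $e^{\nu t}[tQ_1(\partial)+Q_0(\partial)]$. It would give $\deg F_{\mu+\nu}\geq\deg F_\mu+1$ for all but finitely many $\mu\in M$. Two such steps contradict $\deg F_\mu\le1$. Property 2 is proved.

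**Property 3.** *If $q\in\mathcal I$ and $a_q$ is a polynomial, then $\deg a_q\le4$.*

There is an $r\neq q$ for which the derivatives $\partial_r^jF$, $j\ge0$, are linearly independent over the meromorphic functions of $y$. Otherwise all the $y$-derivatives of $F$ at a generic $y_0$ would reduce to finitely many of them, and $d_q$ would be finite. For each $N$, we can therefore choose a point $(t_0,y_0)$ where the Wronskian $\det(\partial_q^i\partial_r^jF)_{0\le i,j\le N}$ is nonzero.

Let $X\in\mathfrak g$ have components of order at most $N$. Require the coefficients of $X_q$ to vanish to order $N+1$ at $t_0$. Require also those of $X_s$, for $s\ne q,r$, to vanish at $y_0$. These are $(N+1)^2+(n-2)(N+1)$ linear conditions.

Under these conditions, $(X_q+X_r)F=0$ on the $(t_q,t_r)$ plane through the point. Differentiating in $t$ at $t_0$, we see that $X_r$ annihilates the $N+1$ independent functions $\partial_q^iF$, $i\le N$. So $X_r=0$. Then $X_q$ annihilates the $N+1$ independent functions $\partial_r^jF$, $j\le N$, so $X_q=0$. Consequently

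$$D(N)\le(N+1)(N+n-1). \tag{22}$$

If $\deg a_q\geq5$, two derivatives of $A$ have leading coefficients of degrees $5$ and $0$ in $t$. Apply the commutator with the first $j$ times to the second. By (17), the successive numerical factors are proportional to $3i-10$, and none vanishes. The result has all components of order at most $j+2$, and its leading coefficient in $t$ has degree $4j$. Applying $\delta$ gives

$$D(N)\geq\sum_{j=0}^{N-2}(4j+1)\sim2N^2,$$

which contradicts (22).

Let us now combine the three properties. We will use the identity

$$[\phi,[\chi,\partial a\partial-w]]=2a\dot\phi\dot\chi, \tag{23}$$

valid for any functions $\phi$ and $\chi$.

*Powers of $t$ at a nonzero exponent.* Fix $\lambda\neq0$, and let $j$ be the highest power of $t$ accompanying it in any $A_q$, $q\in\mathcal I$. By Property 1, $(\delta-\lambda)^jA^\lambda$ has a second order component for some $q\in\mathcal I$. Property 2 for that variable gives $j=0$. It follows that Property 2 applies, with $B\propto A_q^\lambda$, whenever $q\in\mathcal I$ and $a_q$ has the exponent $\lambda\neq0$. Call such variables *exponential*. For them, $A_q^0$ has constant coefficients.

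*Compatibility.* Let $\lambda,\nu$ be nonzero exponents of $A_q$, with $q\in\mathcal I$.

(i) If $A_q^\lambda$ and $A_q^\nu$ both have order two, Property 2 shows that $\lambda$ and $\nu$ are compatible.

(ii) Suppose that only $A_q^\nu$ has order two, so that $2\lambda\in\nu\mathbb Z$. We may assume $\nu\neq-2\lambda$. By (23), the $q$-th component of $Z=[A^\lambda,[A^\lambda,A^\nu]]$ is a nonconstant function. Property 1 provides $r\in\mathcal I$ with $Z_r$ of positive order. Then $A^\lambda_r$ has order two and $A_r^\nu\ne0$. Property 2 for $r$ gives $2\nu\in\lambda\mathbb Z$.

(iii) Suppose that both are functions. The $q$-th component of $Z=[A^\lambda,[A^\nu,A]]$ is a nonzero multiple of $a_qe^{(\lambda+\nu)t}$. If it is nonconstant, Property 1 provides $r\in\mathcal I$ for which $A_r^\lambda$ and $A_r^\nu$ are nonzero and not both functions, so (i) or (ii) applies. If it is constant, either $\nu=-\lambda$, or (ii) makes both $\lambda$ and $\nu$ compatible with $\lambda+\nu$. The latter forces $\nu/\lambda\in\{1,-2,-\frac12\}$.

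The exponents are therefore pairwise compatible, and (C) holds for the exponential variables.

*The remaining variables.* For these, $a_q$ is a polynomial. Suppose first that $w_q$ has an exponent $\nu\ne0$, and let $w_q^0$ be its polynomial part.

The element $[A^\nu,[A^\nu,\delta A^0]]$ vanishes on the exponential variables and is a function on the other variables of $\mathcal I$. Property 1 and (23) give $\dot a_q=0$. This applies to every non-exponential variable of $\mathcal I$ having the exponent $\nu$. Hence $[A^\nu,[\delta A^0,A^0]]$ is also a function on all of $\mathcal I$. Its $q$-th component is a nonzero multiple of $e^{\nu t}\ddot w_q^0$, so $\ddot w_q^0=0$. The first alternative of section 3 follows.

Suppose finally that $w_q$ is a polynomial. By Property 3, $\delta^5A^0$ is a function on all of $\mathcal I$. Property 1 then gives $\deg w_q\le5$, which is the second alternative. This completes the proof of (C).

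## 6. The exceptional potentials and the integration constants

Let us first show that *every positive solution of (9), with (10), occurs locally in three dimensions*. Take two copies of $A=\partial a\partial-w$. Let $u_1,u_2$ be a real basis of the invariant space of section 4, and let $\tau$ be the trace of $A$ on it. With $a_3=1$ and $w_3=4\kappa^2+\tau$, the function

$$F=\left[u_1(t_1)u_2(t_2)-u_2(t_1)u_1(t_2)\right]e^{-2\kappa t_3}$$

solves (8). On a box where it is positive, (6) and (7) give a solution of the QHJE with $d_1=d_2=2$.

Next, *every real solution $a$ of (11) which changes sign occurs in two dimensions with infinite rank*. In particular, the order of (11) cannot be lowered. Set $w=-\ddot a/6-\omega^2a/12$ and $A=\partial a\partial-w$. On intervals where $a(t_1)>0>a(t_2)$, take

$$A_1=A(t_1),\qquad A_2=-A(t_2),\qquad F=\frac{\omega/2}{\sinh(\omega u/2)},\qquad u=t_1-t_2. \tag{24}$$

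By linearity, it suffices to check (8) for $a=e^{\lambda t}$ with $\lambda=0,\pm\omega,\pm2\omega$. Since $F$ is odd in $u$, the second equation says that $\partial_u^2-(\lambda^2-\omega^2)/12$ annihilates the even part of $e^{\lambda u/2}F$. This even part is respectively zero, a constant, and a multiple of $\cosh(\omega u/2)$, so the equation holds. The case $\omega=0$ follows by continuity. The moving pole of $F$ makes the rank infinite.

For $\omega=0$ and $a=4(t-e_1)(t-e_2)(t-e_3)$, with distinct $e_i$ of zero sum, we have $t=\wp(x)$, and (6) gives

$$S_1=\int\frac{dx}{\wp'(x)},\qquad V_1=-\frac14\wp(x)-\sum_{i=1}^3\left(\frac14+\frac4{\dot a(e_i)^2}\right)\wp(x+\omega_i)+{\rm const},$$

where the $\omega_i$ are the half-periods. This is a Darboux potential. The kernels in (24) are not new. They appear in the study of the finite Hilbert transform [16] and in [11], and they are related to the kernel functions of the Heun equation [17].

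Let us now show that *if $V_q$ is an entire function, then $d_q=1$ unless $dV_q/dx_q$ is a polynomial in $x_q$ or a Laurent polynomial in one exponential*. It suffices to prove that, for $d_q\geq2$, the force is elliptic or degenerate. This is known in case (C).

In case (B), the functions $x_q\mapsto Re^{iS_0}$ span a two-dimensional space stable under $-d^2/dx_q^2+V_q$, so they are entire. The ratio $z=e^{\omega t}$ of two elements of this space, or $z=t$ if $\omega=0$, is meromorphic in $x_q$. So is $a=(dt/dx)^2$. By (9), $a$ is a Laurent polynomial in $z$ plus a term $\theta$. This term is proportional to $e^{-2\kappa t}$ or, at a resonance, to $t$, $te^{\pm\omega t}$ or $t^3$.

If $\theta$ is algebraic in $z$, then $z$ solves an autonomous algebraic equation of first order. By the Briot-Bouquet theorem [18], the meromorphic solutions of such equations are elliptic or degenerate. The same then holds for $V_q$, by (6) and (10).

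If $\theta$ is not algebraic in $z$, a singularity of $t(x)$ would make $\theta$ multivalued or essentially singular. So $t(x)$ is entire and satisfies $(dt/dx)^2=a(t)$. For transcendental entire functions $a$ and $t$, the Nevanlinna characteristics obey $T(r,a\circ t)/T(r,t)\to\infty$ [19]. This is incompatible with $T(r,dt/dx)=O(T(r,t))$, which holds outside a set of finite measure. A nonconstant polynomial $t$ is likewise impossible for transcendental $a$. Hence $a$ is a polynomial, necessarily linear, and $V_q$ is rational. The assertion follows.

For example, for sums of Gaussian wells or of potentials $x^2+\cos x$, *all* the additive solutions considered here are the products of solutions of (13). By section 3, the same is true whenever none of the $V_q$ is analytic on its interval.

We turn to the integration constants. In case (A), $p_q$ is fixed by a complex energy and a complex initial value of $\psi_q'/\psi_q$. In cases (B) and (C), it is fixed up to sign by the parameters and initial values of (9) or (11), which makes six real constants. In contrast, the QHJE is solved locally by $S_0=\arctan(v/u)$ for a fixed positive solution $u$ of the SE and any real solution $v$. These $v$ form an infinite-dimensional space. The incompleteness of additive actions asserted in [7] therefore holds for every separable potential, in every dimension $n\geq2$, and for every amplitude.

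Finally, let us show that (4) is not complete either. Suppose that an additive $S_0$ has the form (4). The function $\sum_i(\mu_i+i\nu_i)\phi_i$ equals $\tilde Re^{i(S_0-l)}$ with $\tilde R$ real, and it solves each one-dimensional SE at a real energy $E_q$. The imaginary parts of these equations give $\tilde R\propto\prod_q a_q^{1/4}$, and the real parts give $w_q=E_q$. The additive members of (4) are thus exactly the six-parameter sums of [5].

Now take a product of solutions of (13) with $c_1=2\mu\neq0$. Prescribe $\psi_1'/\psi_1$, with nonzero imaginary part, at one point. The values of $a_1$ and $\dot a_1$ there do not depend on $E_1$. By (6) and (12), $\ddot a_1$ is a nonconstant affine function of $E_1$. Hence $\dot w_1=\mu(\ddot a_1+\mu\dot a_1)$ is nonzero at that point for all values of $E_1$ but one. For every separable potential, we obtain additive reduced actions which are not of the form (4), whatever real energies are used in the $\phi_i$.

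## 7. Conclusion

We studied additive reduced actions in any dimension without prescribing the form of the amplitude. Outside two finite-parameter families of one-dimensional potentials, which do not depend on the dimension, additivity forces the amplitude to factorize. The QHJE is then solved by one-dimensional Schrödinger functions at complex energies, whose imaginary parts are, up to a factor, the constants found in [7]. The exceptional families consist of an explicit family of rank two and of a family with elliptic, possibly degenerate, momenta and forces.

These results hold on boxes where the amplitude and the momenta do not vanish. Conditions (A) and (B) have converses. Condition (C) is necessary and is attained by every sign-changing solution $a$ of (11). We have not listed all the functions $w$ and all the amplitudes that can accompany a given $a$ in that case.
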